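\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollarynn}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\hSp}{\widehat{\operatorname{Sp}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
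\newcommand{\cA}{\mathbf{A}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\hyp}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\rdn}[1]{\lfloor #1\rfloor}

\begin{document}

\title[The whole Hodge spectrum and multiplier ideals]{On the whole Hodge spectrum and higher multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budur expressed the part in $(0,1]$ of the Hodge spectrum of a
hypersurface singularity by jumps of multiplier ideals. We extend
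this to all exponents, with no condition on the singular locus. The
jumps of a higher version of the mixed multiplier ideals form a Koszul
complex, which computes the graded pieces of the Hodge filtration and
the Jordan form of the monodromy on every cohomology group of the
Milnor fiber. The resulting formula for the spectrum extends to
arbitrary subschemes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a point $x$, with ideal $\fm$, on a nonsingular variety $X$ of
dimension $m$, and a local equation $f$ of an effective divisor $D$
through $x$. The Hodge spectrum $\Sp(f)=\sum_\al n_\al(f)t^\al$
records the Hodge filtration and the monodromy on the cohomology of the
Milnor fiber $M$ of $f$ at $x$. Its exponents lie in $(0,m)$.
Multiplier ideals are defined instead by log resolutions. Budur
\cite{Bu} related the two: for $0<\al\le1$,
\begin{equation}\label{budur}
n_\al(f)=\dim\ \JJ(f^{\al-\eps})/\JJ(f^{\al-\eps}\cdot\fm^\delta),
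\qquad 0<\eps\ll\delta\ll1.
\end{equation}
The right side is his inner jump multiplicity.

Budur and Saito \cite{BS} identified the quotient in (\ref{budur}) with
an eigenspace of $F^{m-1}H^{m-1}(M)$, and expressed $n_\al(f)$ for
$m-1<\al<m$ as an Euler characteristic on a resolution. Dimca,
Maisonobe and Saito \cite{DMS} defined the spectrum of an arbitrary
subscheme and extended (\ref{budur}) in part, as an inequality. When
the singularity is isolated, all exponents are read from a filtration
of the Jacobian ring \cite{Va82,SS}. This filtration is induced by the
microlocal, or higher, multiplier ideals $\JJ_k(\al D)$ of Saito
\cite{Sa16} and Schnell--Yang \cite{SY}; see \cite{JKSY}.

We ask what replaces (\ref{budur}) for $\al>1$ when the singularity is
arbitrary. The jumps of the ideals $\JJ_k(\al D)$ need not have finite
length then. Moreover, the answer cannot be the dimension of one vector
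space on any interval larger than $(0,1]$: for $f=x_1^d$ on $\CC^2$,
$d\ge2$, one has $n_{1+1/d}(f)=-1$.

We construct ideals $\JJ_k(f^\al\cdot\fm^c)\subset\OO_X$ for integers
$k\ge0$ and rational $\al,c\ge0$ (\ref{defJ}). For $k=0$ they are the
usual multiplier ideals, and away from $x$ they are the ideals
$\JJ_k(\al D)$. Write a positive rational number as $\al=\be+k$ with
$\be\in(0,1]$ and $k\in\ZZ$. For an integer $c\ge0$, the \emph{inner
jump} and its \emph{multiplicity} are
$$\KK_{\al,c}=\JJ_k(f^{\be-\eps}\cdot\fm^c)/
\JJ_k(f^{\be-\eps}\cdot\fm^{c+\delta}),\qquad
n_{\al,c}=\dim\KK_{\al,c}<\infty .$$
Both are zero for $\al\le0$, by convention. Multiplication by $f$ maps
$\KK_{\al,c}$ to $\KK_{\al+1,c}$, and exterior product with $df$ gives
a complex
$$K_\al:\quad \KK_{\al-m,m}\lra\KK_{\al-m+1,m-1}\otimes\Omega^1_X\lra
\cdots\lra\KK_{\al,0}\otimes\Omega_X^m$$
in degrees $0,\ldots,m$. Our main result computes its cohomology.

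\begin{theoremA}
Let $D$ be any effective divisor on $X$ and $x\in D$. For all
$\al\in\QQ_{>0}$ and all $j$,
$$H^{j+1}(K_\al)\simeq\Gr_F^{\rdn{m-\al}}H^j(M,\CC)_\lam,\qquad
\lam=\exp(-2\pi i\al).$$
Multiplication by $f$ corresponds, up to a nonzero constant, to the map
induced by the logarithm $N$ of the unipotent part of the monodromy. In
particular, for all $\al\in(0,m)$,
$$n_\al(f)=\sum_{c=0}^m(-1)^c\binom mc\,n_{\al-c,c}.$$
\end{theoremA}

\begin{corollarynn}
\begin{enumerate}
\item {\rm(Budur \cite{Bu})} For $\al\in(0,1]$, $n_\al(f)=n_{\al,0}$.
\item For all $\al>0$, the space $\Gr_F^{\rdn{m-\al}}H^{m-1}(M,\CC)_\lam$
is isomorphic to
$\KK_{\al,0}\big/\sum_i(\partial f/\partial x_i)\KK_{\al-1,1}$.
\item For $\be\in(0,1]$, the Jordan blocks of the monodromy on
$H^j(M,\CC)$ with eigenvalue $\exp(-2\pi i\be)$ have the same sizes as
those of multiplication by $f$ on $\bigoplus_kH^{j+1}(K_{\be+k})$.
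\end{enumerate}
\end{corollarynn}

For isolated singularities, the counterpart of (3) in the Jacobian ring
is due to Varchenko \cite{Va81}. In the opposite direction to Theorem
A, the multiplicities $n_{\al,c}$, $0\le c\le m$, are determined by the
spectra of $f$ and of its general linear sections (\ref{converse}).

There is a second extension of (\ref{budur}), which uses only the
ideals of \cite{Sa16,SY}. It replaces $\fm$ by a general hyperplane $H$
through $x$. For $\al=\be+k$ as above and an integer $b$, let
$$\nu_\al=\dim\ \JJ_k\big(\tfrac{\be-\eps}{b}(bD+H)\big)\big/
\JJ_k\big(\tfrac{\be-\eps'}{b}(bD+H)\big),$$
where $0<\eps'\ll1/b\ll\eps\ll1$. Let $\nu_\al=0$ for $\al\le0$.

\begin{theoremB}
Let $m\ge2$. The numbers $\nu_\al$ are finite, and for all $\al$
$$n_\al(f)+n_{\al-1}(f|_H)=\sum_{c=0}^m(-1)^c\binom mc\,\nu_{\al-c}\ \ge0.$$
\end{theoremB}

The inequality by itself follows also from L\^e's theorem \cite{Le} that
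$M$ is obtained from $M\cap H$ by attaching cells of dimension $m-1$.

Finally, let $Z\ne X$ be a closed subscheme through $x$, given by $r$
equations. Let $\Lambda$ be an irreducible component of the fiber at
$x$ of the normal cone of $Z$, and let
$\hSp(Z,\Lambda)=\sum_\al m_{\Lambda,\al}t^\al$ be the nonreduced
spectrum of \cite{DMS}. The inner jumps now form modules on this fiber.
Let $n^\Lambda_{\al,c}$ be their lengths at the generic point of
$\Lambda$ (\ref{defL}).

\begin{theoremC} For every $Z$ and $\Lambda$,
$$\hSp(Z,\Lambda)=(1-t)^{r-\dim\Lambda}\sum_{\al>0}\sum_{c=0}^m
(-1)^c\binom mc\,n^\Lambda_{\al,c}\,t^{\al+c}.$$
In particular, $m_{\Lambda,\al}=n^\Lambda_{\al,0}$ for $\al\in(0,1]$.
\end{theoremC}

The last equality involves only the usual multiplier ideals. For these
exponents, Theorem 1 of \cite{DMS} gives an upper bound, with equality
under a hypothesis on supports.

The ideals are direct images of Koszul complexes of logarithmic forms.
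These complexes are modeled on those of Musta\c{t}\u{a}--Popa \cite{MP}
and Chen--Musta\c{t}\u{a} \cite{CM}, with the tangent bundle of $X$
replaced by the logarithmic tangent bundle of the blow-up of $x$. The
key step is a vanishing theorem which shows that the direct images are
ideals and not just complexes. Two related constructions should be
mentioned. Chen and Dirks \cite{CD} compute restrictions of mixed Hodge
modules by Koszul complexes of the same shape as $K_\al$, built from
$V$-filtrations. Davis and Yang \cite{DY} study the Hodge filtration on
multivariate $V$-filtrations and, as we do, draw structural properties
from duality. We do not treat the weight filtration of $H^j(M)$.

Section 2 introduces the ideals and their inner jumps, and Section 3
recalls the spectra. Section 4 reviews the logarithmic description of
the Hodge filtration. In Section 5 we prove the three theorems,
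granting the vanishing theorem, whose proof occupies Section 6.
Varieties are complex throughout.

\section{The Higher Multiplier Ideals}\label{ideals}

In this section we define the ideals and describe their inner jumps on
a log resolution.

All questions are local at $x$. So we assume that $X$ is affine and
$\fm=(x_1,\ldots,x_m)$, where the $dx_i$ form a basis of $\Omega_X^1$.
We trivialize $\omega_X$ by $dx_1\wedge\cdots\wedge dx_m$ and write
$\partial_i=\partial/\partial x_i$. Let
$\fa=(f_1,\ldots,f_r)\subset\fm$ be a nonzero ideal, $Z$ its subscheme,
and $U=X\setminus Z$. The case of a divisor is $r=1$, $f_1=f$.

By a log resolution we mean a projective birational morphism
$\mu:Y\ra X$ from a nonsingular variety, which is an isomorphism over
$U$, such that
$$\fa\OO_Y=\OO_Y(-P),\quad P=\sum m_iE_i,\qquad
\fm\OO_Y=\OO_Y(-A),\quad A=\sum a_iE_i,$$
and $E=P_{\rm red}=\sum E_i$ has simple normal crossings. Thus all
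$m_i$ are positive, and $a_i>0$ exactly when $\mu(E_i)=\{x\}$. Put
$$\Omega^p=\Omega_Y^p(\log E),\qquad
\LL(\al,c)=\OO_Y(-E-\rdn{\al P+cA})\quad(\al,c\in\QQ).$$
Logarithmic derivations preserve the ideals $\OO_Y(-A)$ and
$\OO_Y(-P)$. Hence $dx_i$ is a section of $\Omega^1(-A)$ and $df_l$ is a
section of $\Omega^1(-P)$.

Take variables $\xi_1,\ldots,\xi_m,\tau_1,\ldots,\tau_r$. For $k\ge0$,
let $\cC_k(\al,c)$ be the complex whose term in degree $-i$ is
\begin{equation}\label{complex}
\bigoplus_{|u|+|v|=k-i}\Omega^{m-i}\otimes
\LL(\al+|v|,\,c+|u|)\,\xi^u\tau^v,
\end{equation}
and whose differential is exterior product with
$$\theta=\sum_i\xi_i\,dx_i-\sum_l\tau_l\,df_l .$$
Over $U$ this is the degree $k$ part of the Koszul complex of the
regular sequence $\xi_i-\sum_l\tau_l\partial_if_l$, $1\le i\le m$. So
there it resolves the sheaf $\OO_U[\tau]_k$ of forms of degree $k$ in
$\tau$, through the substitution
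$\xi_i\mapsto\sum_l\tau_l\partial_if_l$. The next result is proved in
Section \ref{vanishing}.

\begin{theorem}\label{van}
Let $\al,c\ge0$. Then $R^i\mu_*\cC_k(\al,c)=0$ for $i\ne0$.
Restriction to $U$ identifies $R^0\mu_*\cC_k(\al,c)$ with a subsheaf of
$\OO_X[\tau]_k$, which does not depend on $\mu$.
\end{theorem}

\begin{definition}\label{defJ}
We denote this subsheaf by $\JJ_k(\fa^\al\cdot\fm^c)$. For $r=1$ we
drop the generator $\tau^k$, and call the resulting ideal
$\JJ_k(f^\al\cdot\fm^c)\subset\OO_X$ a \emph{mixed higher multiplier
ideal}.
\end{definition}

Since $\cC_0(\al,c)=\omega_Y(-\rdn{\al P+cA})$, the case $k=0$ gives the
usual multiplier ideal $\JJ(\fa^\al\cdot\fm^c)$. The ideal
$\JJ_k(f^\al\cdot\fm^c)$ depends only on $D$ and $x$. Indeed, a change
of coordinates, or of $f$ by a unit, amounts to a linear substitution
in $\xi,\tau$ which preserves (\ref{complex}).

\begin{lemma}\label{incl}
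The sheaves $\JJ_k(\fa^\al\cdot\fm^c)$ decrease as $\al$ and $c$
increase, and
$\fa\cdot\JJ_k(\fa^\al\cdot\fm^c)\subset\JJ_k(\fa^{\al+1}\cdot\fm^c)$.
For $r=1$, both
$$\partial_if\cdot\JJ_k(f^\al\cdot\fm^{c+1})\qquad\text{and}\qquad
f\cdot\JJ_k(f^\al\cdot\fm^c)$$
are contained in $\JJ_{k+1}(f^\al\cdot\fm^c)$.
\end{lemma}

\begin{proof}
Inclusion, and multiplication by $f_l$, by $\xi_i$ and by $f\tau$, are
morphisms between the corresponding complexes. By Theorem \ref{van},
their effect on $R^0\mu_*$ can be read over $U$.
\end{proof}

\begin{remark}\label{SY}
Let $B_f=\bigoplus_k\OO_X\partial^k$ be the $\mathcal D$-module direct
image of $\OO_X$ by the graph of $f$. Let $F$ be the filtration by the
order in $\partial$, and $V$ the filtration of Kashiwara and Malgrange.
The higher multiplier ideals of \cite{SY} are defined by
$$\JJ_k(\al D)\,\partial^k=\Gr^F_kV^{>\al}B_f.$$
The logarithmic resolution in the normal crossing case (\cite{CM}, \S4)
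and the compatibility of $(F,V)$ with $\mu$ (\cite{BS}, 3.2) compute
$\JJ_k(\al D)$ by the complex (\ref{complex}) with $A$ replaced by $0$.
So $\JJ_k(f^\al\cdot\fm^c)\subset\JJ_k(\al D)$, with equality away from
$x$. The proofs of the theorems do not use this comparison.
\end{remark}

\begin{definition}
For $\be\in\QQ_{>0}$ and integers $k,c\ge0$, let
$$\KK^k_{\be,c}=\JJ_k(\fa^{\be-\eps}\cdot\fm^c)/
\JJ_k(\fa^{\be-\eps}\cdot\fm^{c+\delta}),\qquad0<\eps\ll\delta\ll1.$$
For $r=1$ and $\be\le1$ this is the inner jump $\KK_{\be+k,c}$.
\end{definition}

By Lemma \ref{incl}, the complexes $K_\al$ and the morphisms
$f:K_\al\ra K_{\al+1}$ are well defined. As in \cite{Bu}, inner jumps
come from the reduced projective divisor
$$G=G_\be=\sum_{a_i>0,\ \be m_i\in\ZZ}E_i .$$
Put $\LL_\be=\OO_Y(-\rup{\be P})$.

\begin{proposition}\label{inner}
The hypercohomology of $\cC_k(\be-\eps,c)|_G$ is $\KK^k_{\be,c}$ in
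degree $0$, and zero in all other degrees. In particular,
$\KK^k_{\be,c}$ has finite dimension and is annihilated by $\fm$.
\end{proposition}

\begin{proof}
Comparing coefficients, $\LL(\be-\eps,0)=\LL_\be$ and
$\LL(\be-\eps,\delta)=\LL_\be(-G)$. Hence there is an exact sequence
$$0\lra\cC_k(\be-\eps,c+\delta)\lra\cC_k(\be-\eps,c)\lra
\cC_k(\be-\eps,c)|_G\lra0.$$
By Theorem \ref{van}, the first two complexes have direct images only in
degree $0$, and the map between these is injective.
\end{proof}

The $f_l$ define a morphism $\rho:Y\ra\PP^{r-1}$ with
$\rho^*\OO(1)=\OO_Y(-P)$. Let $C_x\subset\cA^r$ be the fiber at $x$ of
the normal cone of $Z$. Its projectivization is the fiber at $x$ of the
blow-up of $Z$, so it contains $\rho(G)$. Let the coordinate $z_l$ of
$\cA^r$ act on
\begin{equation}\label{module}
\bigoplus_{i\ge0}\KK^k_{\be+i,c}
\end{equation}
by multiplication with $f_l$. Replacing $\be$ by $\be+i$ leaves $G$
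unchanged and twists $\cC_k(\be-\eps,c)$ by $\rho^*\OO(i)$. By
Proposition \ref{inner} and Serre's theorems,
$R\rho_*(\cC_k(\be-\eps,c)|_G)$ is therefore a sheaf, namely the one
associated with the finitely generated graded module (\ref{module}).

\begin{definition}\label{defL}
For $\be\in(0,1]$ and an irreducible component $\Lambda$ of $C_x$, let
$n^\Lambda_{\be+k,c}$ be the length of (\ref{module}) at the generic
point of $\Lambda$.
\end{definition}

\begin{example}
Let $f$ be homogeneous of degree $d$, with an isolated singularity at
the origin of $\cA^m$, $m\ge2$, and let $Y$ be the blow-up of the
origin. Give $\xi_i$ weight $-1$ and $\tau$ weight $-d$. The
hypercohomology of $\cC_k(\al,c)$ on $Y$ is the part of weight
$>d\al+c$ of its hypercohomology on $Y\setminus A$. For $\al<1$ the
ideal $\JJ_k(\al D)$ is trivial away from the origin. It follows that
$\KK_{\al,c}$ is, for all $\al>0$, the space of homogeneous polynomials
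of degree $d\al+c-m$. So Theorem A gives back the description, due to
Griffiths and Steenbrink, of $n_\al(f)$ as the dimension of the
Jacobian ring in degree $d\al-m$.
\end{example}

\section{The Hodge Spectrum}\label{spectrum}

Our normalizations are those of \cite{Bu,BS,DMS}.

The cohomology of the Milnor fiber $M$ has a canonical mixed Hodge
structure \cite{St,Na,Sa90}: it is the stalk at $x$ of the complex of
mixed Hodge modules $\psi_f\QQ_X$. We do not shift the nearby cycles
$\psi_f$. The semisimple part of the monodromy preserves this structure,
and a subscript $\lam$ denotes its $\lam$-eigenspace. The operator $N$
is a morphism $H^j(M)\ra H^j(M)(-1)$.

\begin{definition}
The \emph{nonreduced spectrum} $\hSp(f)=\sum\hat n_\al(f)t^\al$ is given
by
$$\hat n_\al(f)=\sum_j(-1)^{j-m+1}\dim\Gr_F^{\rdn{m-\al}}H^j(M,\CC)_\lam,
\qquad\lam=\exp(-2\pi i\al).$$
The \emph{Hodge spectrum} $\Sp(f)$ is defined in the same way with
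reduced cohomology. Thus $\hSp(f)=\Sp(f)+(-1)^{m-1}t^m$.
\end{definition}

By \cite{BS}, 5.2, $n_\al(f)=0$ unless $0<\al<m$. For $\be\in(0,1]$ we
write
$$S_\be(f)=\sum_{k\in\ZZ}\hat n_{\be+k}(f)\,t^k .$$
The exponent $\be+k$ corresponds to $\Gr_F^{m-1-k}$.

For the subscheme $Z$, let $\cX\subset X\times\cA^r\times\cA^1$ be the
closure of
$$\{(y,z,s)\ |\ s\ne0,\ sz_l=f_l(y)\text{ for all }l\}.$$
This is the deformation to the normal cone, the cone being the fiber
$s=0$. Let $\Psi$ be the restriction of $\psi_s\QQ_\cX$ to $C_x$.

\begin{definition}\label{defDMS}(\cite{DMS}, 1.2)
Let $\Lambda$ be an irreducible component of $C_x$, of dimension $e$,
and let $\zeta\in\Lambda$ be a general point. The coefficient of
$t^\al$ in $\hSp(Z,\Lambda)$ is
$$m_{\Lambda,\al}=\sum_j(-1)^{j-m+e}\dim
\Gr_F^{\rdn{m-e+1-\al}}H^j(\Psi_\zeta)_\lam,\qquad\lam=\exp(-2\pi i\al).$$
\end{definition}

\section{The Hodge Spectrum after Steenbrink and Saito}\label{log}

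Here we recall how logarithmic forms compute the Hodge filtration on
nearby cycles.

For a complex $\MM$ of mixed Hodge modules on a nonsingular variety $Y$,
let $\gr^p\MM=\Gr_F^p{\rm DR}(\MM)$, normalized by
$\gr^p\QQ_Y=\Omega_Y^p[-p]$. By \cite{Sa88,Sa90}, this is an exact
functor to $D^b_{\rm coh}(Y)$ which commutes with proper direct images.
For a given $\MM$ it vanishes for all but finitely many $p$. On a point,
$H^j(\gr^p\MM)=\Gr_F^pH^j(\MM)$. The same holds for eigenspaces of
automorphisms of finite order.

Let $g$ be a function on $Y$ whose divisor $P=\sum m_iE_i$ has simple
normal crossing support $E$. Let $i:A\ra Y$ be the inclusion of a union
of components of $E$. Fix $\be\in(0,1]\cap\QQ$ and put
$\lam=\exp(-2\pi i\be)$. As before, let $\Omega^p=\Omega_Y^p(\log E)$
and $\LL_\be=\OO_Y(-\rup{\be P})$, and let $G$ be the sum of the
$E_i\subset A$ with $\be m_i\in\ZZ$. Consider the complex
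$$\Sigma=\big(\Omega^\bullet\otimes\LL_\be|_G,\ \tfrac{dg}g\wedge\big),$$
with $\Omega^p$ in degree $p$. It is exact, because $dg/g$ is part of a
local basis of $\Omega^1$ along $E$. Let $\Sigma^{\le p}$ be the
quotient complex formed by the terms of degree $\le p$, and
$\Sigma^{>p}$ the subcomplex formed by the others. Then
\begin{equation}\label{trunc}
\Sigma^{>p}[1]\simeq\Sigma^{\le p}\simeq
\big(\Omega^p/\tfrac{dg}g\wedge\Omega^{p-1}\big)\otimes\LL_\be|_G\,[-p].
\end{equation}

The following description goes back to Steenbrink \cite{St} and Navarro
Aznar \cite{Na}. For $p=\dim Y-1$ it is \cite{BS}, 4.3, and for $A=E$
see \cite{CM}. We derive the form we need from \cite{Sa90}.

\begin{theorem}\label{steenbrink}
For all $p$, $\ \gr^p(i_*i^*\psi_g\QQ_Y)_\lam\simeq\Sigma^{\le p}$. Up to
a nonzero constant, $N$ corresponds to the projection
$\Sigma^{\le p}\ra\Sigma^{\le p-1}$.
\end{theorem}

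\begin{proof}
We use Beilinson's construction \cite{Be}. Write
$\psi_\lam=(\psi_g\QQ_Y)_\lam$ and let $j:Y\setminus E\ra Y$ be the
inclusion. For $n\gg0$, let $\VV$ be the variation of mixed Hodge
structure on $Y\setminus E$ with basis
$\mathbf e_l=g^{-\be}(\log g)^l/l!$, $0\le l\le n$. That is,
$$\nabla\mathbf e_l=\tfrac{dg}g\,(\mathbf e_{l-1}-\be\mathbf e_l),\qquad
F^p=\langle\mathbf e_l\ |\ l\ge p\rangle,$$
with $\mathbf e_{-1}=0$. It is the pull-back of an eigenspace of an
admissible variation on $\CC^*$. Let $S:\VV\ra\VV(-1)$ send
$\mathbf e_l$ to $\mathbf e_{l-1}$.

The unipotent nearby cycles of $\VV$ are
$\bigoplus_{l=0}^n\psi_\lam(-l)$. With $N$ suitably normalized, their
nilpotent operator is $N+S$, and $(j_*\VV)|_E$ is the shifted cone of
this operator (\cite{Sa90}, 2.23--2.24). Since $N^{n+1}=0$, the kernel
of $N+S$ is $\psi_\lam$, with $S$ acting as $-N$, and the cokernel is
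$\psi_\lam(-n-1)$. We get a distinguished triangle
$$i_*i^*\psi_\lam\lra i_*i^*j_*\VV\lra i_*i^*\psi_\lam(-n-1)[-1].$$
For fixed $p$ and large $n$, $\gr^p$ vanishes on the last term. So it
remains to compute $\gr^p$ of the middle term, with the action of $S$.

This term is the cone of $j'_!j'^*j_*\VV\ra j_*\VV$, where $j'$ is the
inclusion of $Y\setminus A$. The Deligne extension of $\VV$ whose
residues have eigenvalues in $[0,1)$ is
$\mathcal V=\bigoplus_l\LL_\be\,\mathbf e_l$. The one with eigenvalues
in $(0,1]$ along $A$, and in $[0,1)$ along the other components, is
$\mathcal V(-G)$. The logarithmic comparison theorem (\cite{Sa90}, 3.11;
see also \cite{We}) says that the natural inclusions
$$\Omega^\bullet\otimes\mathcal V\subset{\rm DR}(j_*\VV),\qquad
\Omega^\bullet\otimes\mathcal V(-G)\subset{\rm DR}(j'_!j'^*j_*\VV)$$
are filtered quasi-isomorphisms. The second one, where both kinds of
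extension occur, reduces to the case of one variable. Indeed, $\VV$ is a
successive extension of variations of rank one, and these are locally
external products.

Hence the filtered de Rham complex of the cone is
$\Omega^\bullet\otimes\mathcal V|_G$. Its $\Gr_F^p$ has the terms
$\Omega^{p-l}\otimes\LL_\be|_G\,\mathbf e_l$, $l\ge0$, and the
differential $\frac{dg}g\wedge$. This is $\Sigma^{\le p}$, and $S$
induces the projection to $\Sigma^{\le p-1}$.
\end{proof}

Return to the log resolution $\mu$ of Section \ref{ideals}. In the
Grothendieck ring of $Y$, with the variable $t$ adjoined, put
$$w_Y=\sum_i(-t)^i[\Omega^{m-i}].$$

\begin{corollary}\label{milnor}
Let $r=1$, and form $\Sigma$ with $g=f\circ\mu$ and $\mu^{-1}(x)$. Then
\begin{enumerate}
\item $\Gr_F^pH^j(M,\CC)_\lam\simeq\hyp^{j+1}(\Sigma^{>p})$, and $N$ is
induced, up to a nonzero constant, by the inclusion
$\Sigma^{>p}\subset\Sigma^{>p-1}$;
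\item $(1-t)S_\be(f)=\chi(w_Y\cdot\LL_\be|_G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\psi_f\QQ_X=\mu_*\psi_g\QQ_Y$. So (1) follows from proper base
change, Theorem \ref{steenbrink} and (\ref{trunc}). Taking Euler
characteristics, with $p=m-1-k$, gives
$$\hat n_{\be+k}(f)=\sum_{i\le k}(-1)^i\chi(\Omega^{m-i}\otimes\LL_\be|_G),$$
which is (2).
\end{proof}

\section{From Inner Jumps to the Hodge Spectrum}\label{proofs}

We now prove the results of the introduction, assuming Theorem
\ref{van}.

\begin{proof}[Proof of Theorem A]
Write $\al=\be+k$ with $\be\in(0,1]$, and let
$p=m-1-k=\rdn{m-\al}$. Let $V$ be the vector space with basis
$dx_1,\ldots,dx_m$. Form the double complex on $G$ whose column in
horizontal degree $m-c$ is
$$\textstyle\bigwedge^{m-c}V\otimes\cC_{k-c}(\be-\eps,c)|_G,\qquad
0\le c\le\min(k,m).$$
The horizontal differential is $\sum_i(dx_i\wedge)\otimes\xi_i$, where
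$dx_i\wedge$ acts on $\bigwedge V$. We compute the hypercohomology of
the total complex $\mathcal T$ in two ways.

First we use the columns. By Proposition \ref{inner}, each has
hypercohomology only in vertical degree $0$, equal to
$\bigwedge^{m-c}V\otimes\KK_{\al-c,c}$. On these spaces $\xi_i$ acts as
$\partial_if$, so the horizontal differential becomes $df\wedge$. Hence
$$\hyp^q(\mathcal T)=H^q(K_\al).$$

Next we use the rows. By (\ref{complex}), the terms of the double
complex are
$$\textstyle\bigwedge^{m-c}V\otimes\Omega^{m-i}\otimes
\LL_\be\big(-vP-(c+|u|)A\big)|_G\ \xi^u\tau^v,\qquad i+c+|u|+v=k.$$
The horizontal differential preserves $i$, $v$ and $d=c+|u|$. When these
three are fixed, the sheaf $\Omega^{m-i}\otimes\LL_\be(-vP-dA)|_G$ is
fixed too. The corresponding summand of the row is the tensor product of
this sheaf with the Koszul complex of vector spaces
$$\textstyle\cdots\lra\bigwedge^{m-2}V\otimes\CC[\xi]_{d-2}\lra
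\bigwedge^{m-1}V\otimes\CC[\xi]_{d-1}\lra\bigwedge^mV\otimes\CC[\xi]_d\lra0,$$
which is exact for $d>0$. The vertical differential does not decrease
$d$. So the terms with $d>0$ form an acyclic subcomplex of $\mathcal T$.

The quotient has the term
$\Omega^{m-i}\otimes\LL_\be(-vP)|_G\,\tau^v$, $v=k-i$, in degree $m-i$,
for $0\le i\le k$. Its differential is $-\tau\,df\wedge$. Trivializing
$\OO_Y(-vP)\tau^v$ by $(-f\tau)^v$ identifies it with $\Sigma^{>p}$.
Therefore
$$H^q(K_\al)=\hyp^q(\mathcal T)=\hyp^q(\Sigma^{>p}).$$

Multiplication by $f\tau$ maps the double complex for $\al$ to the one
for $\al+1$. In the first computation it induces multiplication by $f$.
In the second it induces, up to sign, the inclusion
$\Sigma^{>p}\subset\Sigma^{>p-1}$. The first two assertions now follow
from Corollary \ref{milnor}-(1). The last one follows by taking Euler
characteristics, since $n_\al(f)=\hat n_\al(f)$ for $\al\ne m$.
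\end{proof}

Parts (1) and (2) of the Corollary are special cases of Theorem A. For
(3), each power $N^l$ is a morphism of mixed Hodge structures, hence
strict for $F$. So $N^l$ and $\Gr_FN^l$ have the same rank on each
eigenspace.

Let $m\ge2$ and let $H$ be the zero locus of a general linear
combination $h$ of the $x_i$. Then ${\rm div}(h\circ\mu)=A+B$, where $B$
is the strict transform of $H$. By Bertini's theorem $E+B$ has simple
normal crossings, and $B\ra H$ is a log resolution for $f|_H$. The
divisor $G$ and the sheaf $\LL_\be$ of this resolution are the
restrictions of those on $Y$. With
$w_B=\sum_i(-t)^i[\Omega_B^{m-1-i}(\log E|_B)]$, Corollary
\ref{milnor}-(2) gives
\begin{equation}\label{section}
(1-t)S_\be(f|_H)=\chi(w_B\cdot\LL_\be|_G).
\end{equation}

\begin{proof}[Proof of Theorem B]
Fix $\be\in(0,1]$. Let $g=f^bh$, $\gamma_0=(\be-\eps)/b$ and
$\gamma_1=(\be-\eps')/b$. The morphism $\mu$ is a log resolution for
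$g$, with divisor $Q=bP+A+B$ and $Q_{\rm red}=E+B$. Comparing
coefficients,
\begin{equation}\label{ends}
\begin{aligned}
\OO_Y(-Q_{\rm red}-\rdn{\gamma_0Q})&=\LL_\be(-B),\\
\OO_Y(-Q_{\rm red}-\rdn{\gamma_1Q})&=\LL_\be(-B-G).
\end{aligned}
\end{equation}
For rational $\gamma\in(\gamma_0,\gamma_1]$, let $G^\gamma$ be the sum
of the components of $Q$ whose coefficient in $\gamma Q$ is an integer.
By (\ref{ends}), $G^\gamma\subset G$. So the nearby cycles of $g$ for
the eigenvalue $\exp(-2\pi i\gamma)$ are supported at $x$. Being
perverse up to the shift $m-1$, they have cohomology only in degree
$m-1$. Hence $S_\gamma(g)$ has nonnegative coefficients.

The underlying $\mathcal D$-module is $\Gr_V^\gamma B_g$, in the
notation of Remark \ref{SY}, and each $\Gr^F_k\Gr_V^\gamma B_g$ has
finite dimension. The complex $\gr^{m-1-k}$ of these nearby cycles has
the term $\Omega_X^{m-c}\otimes\Gr^F_{k-c}\Gr_V^\gamma B_g$ in degree
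$m-1-c$. Taking Euler characteristics,
$$S_\gamma(g)=(1-t)^m\sum_k\dim(\Gr^F_k\Gr_V^\gamma B_g)\,t^k.$$
Summing over $\gamma\in(\gamma_0,\gamma_1]$, we obtain
\begin{equation}\label{nu}
\sum_\gamma S_\gamma(g)=(1-t)^m\sum_k\nu_{\be+k}t^k.
\end{equation}

On the other hand, by (\ref{ends}) the sheaves
$\OO_Y(-\rup{\gamma Q})|_{G^\gamma}$ are the successive quotients of a
filtration of $\LL_\be(-B)|_G$. So Corollary \ref{milnor}-(2), applied
to $g$, gives
$$(1-t)\sum_\gamma S_\gamma(g)=\sum_i(-t)^i\chi\big(
\Omega_Y^{m-i}(\log(E+B))(-B)\otimes\LL_\be|_G\big).$$
The exact sequence
$$0\lra\Omega^p_Y(\log(E+B))(-B)\lra\Omega^p\lra\Omega_B^p(\log E|_B)\lra0$$
shows that the right side is $\chi((w_Y+tw_B)\cdot\LL_\be|_G)$. By
Corollary \ref{milnor}-(2) and (\ref{section}),
$$\sum_\gamma S_\gamma(g)=S_\be(f)+tS_\be(f|_H).$$
Together with (\ref{nu}) this proves the theorem, because
$$\hSp(f)+t\,\hSp(f|_H)=\Sp(f)+t\Sp(f|_H).\qedhere$$
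\end{proof}

For the two remaining results, put $y=[\OO_Y(-A)]$ and
$y'=[\OO_Y(-P)]$. By (\ref{complex}),
\begin{equation}\label{class}
\sum_k[\cC_k(\be-\eps,c)]\,t^k=
\frac{w_Y\,[\LL_\be]\,y^c}{(1-ty)^m(1-ty')^r}.
\end{equation}

\begin{proposition}\label{converse}
Let $L_j$ be the intersection of $j$ general hyperplanes through $x$.
For $0\le c\le m$, write
$(1+\sigma)^c(1+t\sigma)^{m-c}=\sum_jq_{c,j}(t)\sigma^j$. Then
$$(1-t)^m\sum_\al n_{\al,c}\,t^\al=\sum_{j=0}^{m-1}q_{c,j}(t)\,\hSp(f|_{L_j}).$$
\end{proposition}

\begin{proof}
We have $[\OO_Y(B)]=y$. The exact sequences
$$0\lra\Omega_B^{p-1}(\log E|_B)(-B)\lra\Omega^p|_B\lra
\Omega_B^p(\log E|_B)\lra0$$
give $w_Y(1-y^{-1})=w_B(y^{-1}-t)$. So $w_B=w_Y\sigma$, where
$\sigma=(y-1)/(1-ty)$. Iterating (\ref{section}), for $j<m$,
$$(1-t)S_\be(f|_{L_j})=\chi(w_Y\sigma^j\cdot\LL_\be|_G).$$
Also $\sigma^m=0$, since $y$ is pulled back from $\PP^{m-1}$. Now
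$$(1+\sigma)^c(1+t\sigma)^{m-c}=\frac{(1-t)^my^c}{(1-ty)^m},$$
and the claim follows from Proposition \ref{inner} and (\ref{class}),
where $r=1$ and $y'=1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $\be\in(0,1]$, and let $\lam=\exp(-2\pi i\be)$ and $e=\dim\Lambda$.
For a locally free sheaf $\FF$ on $Y$, let $\ell(\FF)$ be the
alternating sum of the lengths of the $R^i\rho_*(\FF\otimes\LL_\be|_G)$
at the generic point of $\PP\Lambda$. This is additive, and does not
change when $\FF$ is twisted by $\OO_Y(-P)$. By (\ref{class}) and the
discussion before Definition \ref{defL},
$$\sum_kn^\Lambda_{\be+k,c}\,t^k=(1-t)^{-r}\,
\ell\big(w_Y\,y^c(1-ty)^{-m}\big).$$
Multiplying by $\binom mc(-t)^c$ and summing over $c$ gives
$(1-t)^{-r}\ell(w_Y)$. So we must show that
\begin{equation}\label{goal}
\ell(w_Y)=(1-t)^e\sum_km_{\Lambda,\be+k}\,t^k.
\end{equation}

We may assume that $z_1$ does not vanish identically on $\Lambda$. Let
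$Y_1=\rho^{-1}\{z_1\ne0\}$; there $f_1$ is an equation of $P$. Let
$Y'=Y_1\times\CC^*$, with coordinate $z_1$ on $\CC^*$. The formulas
$z_l=z_1f_l/f_1$ and $s=f_1/z_1$ define a proper morphism
$Y'\ra\cX\cap\{z_1\ne0\}$, which is an isomorphism where $s\ne0$. The
divisor of $s$ on $Y'$ is the pull-back of $P$. The quotient of the
logarithmic $1$-forms of $Y'$ by $ds/s$ is the pull-back of $\Omega^1$.

Apply Theorem \ref{steenbrink} and (\ref{trunc}) to $s$ on $Y'$, and
push forward. We find that, on $\{z_1\ne0\}\subset\cA^r$, the complex
$\gr^p\Psi_\lam$ is the pull-back from $\PP^{r-1}$ of
$R\rho_*(\Omega^p\otimes\LL_\be|_G)[-p]$. So its length at the generic
point of $\Lambda$, taken with alternating signs, is
$(-1)^p\ell(\Omega^p)$.

Near this generic point, the cohomology sheaves of $\Psi$ are variations
of mixed Hodge structure on a nonsingular open subset of $\Lambda$. For
such a variation $\mathcal W$, the complex $\gr^p\mathcal W$ has the
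term $\Omega^i_\Lambda\otimes\Gr_F^{p-i}\mathcal W$ in degree $i$. With
$\chi_p=\sum_j(-1)^j\dim\Gr_F^pH^j(\Psi_\zeta)_\lam$, it follows that
$$\sum_p(-t)^{-p}\,\ell(\Omega^p)=(1-t^{-1})^e\sum_p\chi_p\,t^{-p}.$$
Multiply by $(-t)^m$. Since
$m_{\Lambda,\be+k}=(-1)^{m-e}\chi_{m-e-k}$ by Definition \ref{defDMS},
the result is (\ref{goal}).
\end{proof}

\section{Local Vanishing}\label{vanishing}

It remains to prove Theorem \ref{van}. Vanishing in positive degrees
comes from a theorem of Akizuki--Nakano type. Vanishing in negative
degrees, and the absence of torsion, then come from duality on a
logarithmic cotangent bundle. We use two known results.

\begin{theorem}\label{known}
Let $E$ be a reduced simple normal crossing divisor on a nonsingular
variety $Y$ of dimension $m$.
\begin{enumerate}
\item {\rm(\cite{AMPW}, in Serre dual form)} Let $Y$ be projective, and
let $L$ be an ample $\QQ$-divisor whose fractional part is supported on
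$E$. Then
$$H^q\big(Y,\Omega_Y^p(\log E)(\rup L-E)\big)=0\qquad\text{for }p+q>m.$$
\item {\rm(\cite{EV}, 3.22)} Let $\pi:Y'\ra Y$ be a projective
birational morphism which is an isomorphism outside $E$, with $Y'$
nonsingular and $E'=\pi^{-1}(E)$ a simple normal crossing divisor. For
a $\QQ$-divisor $\Gamma$ supported on $E$,
$$R\pi_*\Omega^p_{Y'}(\log E')(-\rup{\pi^*\Gamma})=
\Omega^p_Y(\log E)(-\rup\Gamma).$$
\end{enumerate}
\end{theorem}

We have $\LL(\al,c)=\OO_Y(-\rup{(\al+\eps)P+cA})$ for small $\eps>0$,
and any two log resolutions are dominated by a third. So by (2), the
complexes $R\mu_*(\Omega^p\otimes\LL(\al,c))$ and $R\mu_*\cC_k(\al,c)$
do not depend on $\mu$.

Let $W={\rm Bl}_xX\times{\rm Bl}_0\cA^r$, of dimension $n=m+r$. Let
$A_W$ and $P_W$ be the divisors on $W$ lying over $x$ and over $0$, and
let $\Delta=A_W+P_W$. The morphism $(\mu,f_1,\ldots,f_r)$ lifts to a
proper morphism $\varphi:Y\ra W$ with $\varphi^*A_W=A$ and
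$\varphi^*P_W=P$. Thus $\varphi^{-1}(\Delta)=E$, and over
$W\setminus\Delta$ the morphism $\varphi$ is the closed embedding of $U$
as a graph.

\begin{lemma}\label{positive}
Let $i>0$. Then $R^i\mu_*\cC_k(\al,c)=0$ for $\al,c\ge0$, and
$R^i\varphi_*\cC_k(\al,c)=0$ for all $\al,c\in\QQ$.
\end{lemma}

\begin{proof}
By (\ref{complex}), the first claim follows once
$R^q\mu_*(\Omega^p\otimes\LL(\al,c))=0$ for $p+q>m$ and $\al,c\ge0$. To
prove this, we may replace $X$ by a nonsingular projective
compactification and extend $\fa$ to it. We may also take for $\mu$ a
composite of blow-ups with centers over $Z$. Then there is an effective
divisor $\Gamma$, supported on $E$, with $-\Gamma$ ample over $X$. The
divisors $-P$ and $-A$ are nef over $X$. So
$$L=\mu^*H-\al P-cA-\eps\Gamma$$
is ample for small $\eps>0$ and every sufficiently ample $H$, and
$\OO_Y(\rup L-E)=\LL(\al,c)\otimes\mu^*\OO_X(H)$. Theorem
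\ref{known}-(1), for all such $H$, gives the vanishing of $R^q\mu_*$
(\cite{La}, 4.3.10).

The variety $\varphi(Y)$ is projective over $X$, and $\OO_W(-\Delta)$ is
relatively ample on it. Twisting by the $l$-th power of this sheaf
replaces $(\al,c)$ by $(\al+l,c+l)$. So the second claim follows from
the first, for $l\gg0$, by Serre's theorems.
\end{proof}

In the chart $x_i=x_1x_i'$ of ${\rm Bl}_xX$ we have
$dx_i/x_1=dx_i'+x_i'\,dx_1/x_1$ for $i>1$. So the $dx_i/x_1$ form a
basis of the logarithmic $1$-forms. The same holds on the second factor
of $W$. With coordinates $z_l$ on $\cA^r$, this gives
$$\Omega^1_W(\log\Delta)=\bigoplus_i\OO_W(A_W)\,dx_i\ \oplus\
\bigoplus_l\OO_W(P_W)\,dz_l.$$
Let $\TT$ be the total space of this bundle, of dimension $2n$. Write
its tautological form as $\sum\xi_idx_i-\sum\tau_ldz_l$. Then $\TT$ is
the spectrum of the $\OO_W$-algebra
$$\bigoplus_{u,v}\OO_W(-|u|A_W-|v|P_W)\,\xi^u\tau^v.$$

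Let $q:Y\times_W\TT\ra\TT$ be the projection, which is proper. On
$Y\times_W\TT$, the form $\theta$ is the section
$(y,\eta)\mapsto\varphi^*\eta$ of the pull-back of $\Omega^1$. Let
$K(\theta)=(\Omega^\bullet,\theta\wedge)$ be its Koszul complex, placed
in degrees $-m,\ldots,0$. By (\ref{complex}), the direct image of
$K(\theta)\otimes\LL(\al,c)$ on $Y$ is $\bigoplus_k\cC_k(\al,c)$. Put
$$\MM(\al,c)=Rq_*\big(K(\theta)\otimes\LL(\al,c)\big).$$
This complex is supported on the closed set $\Xi=q(\{\theta=0\})$. The
next lemma is a logarithmic variant of the usual isotropy estimate for
characteristic varieties.

\begin{lemma}\label{dim}
The part of $\Xi$ over $W\setminus\Delta$ has dimension $n$. The part
over $\Delta$ has dimension at most $n-1$.
\end{lemma}

\begin{proof}
The first part is the conormal bundle of the graph. For the second, let
$S$ be the set of points of $Y$ lying on exactly the components $E_i$,
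$i\in I$, for some $I\ne\emptyset$. It maps into a stratum $S'$ of
$\Delta$, of codimension $b\ge1$ in $W$. It suffices to bound the
contribution of $S$ to $\Xi$, and we may work locally on $Y$ and $W$.

Let $s_1,\ldots,s_b$ be equations of the components of $\Delta$ through
$S'$, and let $y_i$ be an equation of $E_i$. Then
$\varphi^*s_j=u_j\prod_{i\in I}y_i^{a_{ij}}$, with units $u_j$ and a
nonzero matrix $(a_{ij})$. A point of $\TT$ over $S'$ is written
uniquely as $\eta=\eta'+\sum_j\kappa_j\,ds_j/s_j$, with
$\eta'\in T^*S'$ and $\kappa\in\CC^b$. At a point of $S$, the equation
$\varphi^*\eta=0$ means
$$\sum_ja_{ij}\kappa_j=0\quad(i\in I),\qquad
(\varphi|_S)^*\eta'=-\sum_j\kappa_j\frac{du_j}{u_j}\Big|_S.$$
The first equations confine $\kappa$ to a subspace of dimension at most
$b-1$.

Fix $\kappa$. The last equation defines a subvariety of
$S\times_{S'}T^*S'$ on which the pull-back of the Liouville form of
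$T^*S'$ equals the closed form $-\sum\kappa_j\,du_j/u_j$. So the
pull-back of the symplectic form vanishes on its nonsingular locus. By
generic smoothness, its image in $T^*S'$ is isotropic, hence of
dimension at most $\dim S'=n-b$. Altogether the dimension is at most
$(b-1)+(n-b)=n-1$.
\end{proof}

\begin{proposition}\label{CM}
For all $\al,c\in\QQ$, the complex $\MM(\al,c)$ is a sheaf in degree
$0$, and none of its associated points lies over $\Delta$.
\end{proposition}

\begin{proof}
Let $\MM=\MM(\al,c)$ and $\MM'=\MM(-\al-\eps,-c)$, with $\eps>0$ small.
Since $\TT$ is affine over $W$, Lemma \ref{positive} shows that both
have cohomology only in degrees $\le0$.

The pairings $\Omega^p\otimes\Omega^{m-p}\ra\omega_Y(E)$ give
$K(\theta)^\vee\otimes\omega_Y(E)\simeq K(\theta)[-m]$. Since all $m_i$
are positive,
$$\LL(\al,c)^{-1}(-E)=\OO_Y(\rdn{\al P+cA})=\LL(-\al-\eps,-c).$$
The relative dualizing complex of $q$ is the pull-back of
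$\omega_Y\otimes\varphi^*\omega_W^{-1}[m-n]$. Grothendieck duality
therefore gives
\begin{equation}\label{dual}
R\mathcal Hom(\MM,\OO_\TT)\simeq\MM'\otimes\omega_W^{-1}[-n].
\end{equation}

By Lemma \ref{dim}, the cohomology sheaves of $\MM$ have support of
codimension at least $n$. So their $\mathcal Ext^p(-,\OO_\TT)$ vanish
for $p<n$. As these sheaves lie in degrees $\le0$, the left side of
(\ref{dual}) has cohomology only in degrees $\ge n$. Thus $\MM'$ has no
cohomology in negative degrees, and it is a sheaf. By biduality the
roles of $\MM$ and $\MM'$ can be exchanged, so $\MM$ is a sheaf too.

Now (\ref{dual}) says that $\mathcal Ext^p(\MM,\OO_\TT)=0$ for $p\ne n$.
Hence $\MM$ is Cohen--Macaulay, and all its associated points have
dimension $n$. By Lemma \ref{dim}, none of them lies over $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Independence of $\mu$ and vanishing for $i>0$ were shown above. The
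direct image of $\MM(\al,c)$ on $W$ is
$\bigoplus_kR\varphi_*\cC_k(\al,c)$. By Proposition \ref{CM}, each
$R\varphi_*\cC_k(\al,c)$ is a sheaf with no nonzero local section
supported on $\Delta$. Pushing forward to $X$, we get
$R^i\mu_*\cC_k(\al,c)=0$ for $i<0$. The part of $\varphi(Y)$ over $Z$
lies in $\Delta$, so $R^0\mu_*\cC_k(\al,c)$ has no nonzero section
supported on $Z$. It therefore embeds into the direct image of
$\OO_U[\tau]_k$.

It remains to see that its sections have no poles, and this can be
checked outside a subset of codimension two in $X$. There $\mu$ is an
isomorphism, so $R^0\mu_*\cC_k(\al,c)$ is the image of the term of
degree $0$ under the substitution
$\xi_i\mapsto\sum_l\tau_l\partial_if_l$. For $\al,c\ge0$ this term is
contained in $\omega_X[\xi,\tau]$. Its image thus lies in
$\OO_X[\tau]_k$.
\end{proof}

\end{document}
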